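\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}{Construction}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}

\title{Intervals of positive co-degree densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{positive co-degree density} $\gamma^+(\F)$ of a family $\F$ of $r$-graphs is the asymptotically largest $\alpha$ for which some non-empty $\F$-free $n$-vertex $r$-graph has all of its non-zero co-degrees at least $\alpha n$. Halfpap, Lemons and Palmer showed that $\gamma^+$ takes no value in $(0,1/r)$, and Balogh, Halfpap, Lidick\'y and Palmer also excluded $(1/r,2/(2r-1))$. In the other direction, Gao, Pikhurko, Rong and Sun recently showed that $\gamma^+$ takes every value in an interval of length about $10^{-20}$ ending at $1$.

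We prove that for each $r\ge4$ it takes every value in $[2/(2r-3),1]$. This determines the set of positive co-degree densities outside an interval of length $O(1/r^2)$. For $r=3$ we obtain every value in $[1/2,7/13]\cup[8/11,1]$. We also show that $1/(r-1)$ is not a jump for any $r\ge3$.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} $H$ consists of a set $V(H)$ of $v(H)$ vertices and a collection of $r$-subsets of $V(H)$, called edges. It is \emph{non-empty} if it has an edge. The \emph{co-degree} of an $(r-1)$-set is the number of edges that contain it. We write $\delta_{r-1}(H)$ for the smallest co-degree in $H$, and $\delta^+(H)$ for the smallest non-zero co-degree, with $\delta^+(H)=0$ if there is no edge. The latter parameter is due to Balogh, Lemons and Palmer~\cite{BLP}.

For a family $\F$ of non-empty $r$-graphs, Halfpap, Lemons and Palmer~\cite{HLP} defined $\mathrm{co^+ex}(n,\F)$ as the largest value of $\delta^+(H)$ among $n$-vertex $r$-graphs $H$ with no subgraph in $\F$. The \emph{positive co-degree density} of $\F$ is
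\[
\gamma^+(\F):=\lim_{n\to\infty}\frac{\mathrm{co^+ex}(n,\F)}{n}.
\]
The limit exists, by~\cite{HLP} for a single forbidden $r$-graph and by Pikhurko~\cite{P} for every family. We study which values it can take.

\begin{defn}
A number $\alpha$ is \emph{achievable} for $r$-graphs if $\alpha=\gamma^+(\F)$ for some family $\F$ of $r$-graphs, possibly infinite or empty. Let $\A_r$ be the set of achievable numbers. We call $\alpha\in[0,1)$ a \emph{jump} if $\A_r\cap(\alpha,\alpha+\varepsilon)=\emptyset$ for some $\varepsilon>0$.
\end{defn}

The main general theorem of~\cite{HLP} is that $\A_r$ contains no number in $(0,1/r)$. Balogh, Halfpap, Lidick\'y and Palmer~\cite{BHLP} found a second gap:
\begin{equation}\label{gaps}
\A_r\cap\Big[0,\frac{2}{2r-1}\Big)=\Big\{0,\frac1r\Big\}.
\end{equation}
They also showed that $\A_3$ contains $4/7$, $3/5$, and $(k-2)/(2k-3)$ for all $k\ge4$. Recently Gao, Pikhurko, Rong and Sun~\cite[Theorem 1.4]{GPRS} proved that $[c,1)\subseteq\A_r$ for every $r\ge3$, where $c=1-72/(2^{72}+152)$; they did not try to optimize $c$.

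More is known for related parameters. Mubayi and Zhao~\cite{MZ} proved that ordinary co-degree densities are dense in $[0,1)$ for $r\geq 3$, and all of these values are now known to occur (see~\cite{GPRS,LiLiu}). For Tur\'an densities, Frankl and R\"odl~\cite{FR} found the first non-jumps and Liu and Pikhurko~\cite{LP} found the first intervals. Li and Liu~\cite{LiLiu} then obtained the interval $[4/9,1)$ for $3$-graphs.

Our main theorem shows that the gaps in~\eqref{gaps} are nearly the only obstruction.

\begin{thm}\label{main}
For every $r\ge4$,
\[
\Big[\frac{1}{r-1},\frac{7}{7r-8}\Big]\cup\Big[\frac{2}{2r-3},1\Big]\subseteq\A_r.
\]
\end{thm}

Together with~\eqref{gaps}, this decides whether $\alpha$ is achievable, and whether it is a jump, for every $\alpha$ outside $[\frac{2}{2r-1},\frac{2}{2r-3})$. For $3$-graphs we prove the following.

\begin{thm}\label{main3}
$[\frac12,\frac7{13}]\cup[\frac23,\frac{13}{19}]\cup[\frac8{11},1]\subseteq\A_3$.
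\end{thm}

We do not determine $\A_r$ completely. The table below shows the ranges that these results leave undecided, apart from some individual values.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l||c|c|}
\hline
 & $r=3$ & $r\ge4$\\
\hline\hline
not achievable \cite{HLP,BHLP} & $(0,\frac13)\cup(\frac13,\frac25)$ & $(0,\frac1r)\cup(\frac1r,\frac2{2r-1})$\\
achievable (this paper) & $[\frac12,\frac7{13}]\cup[\frac23,\frac{13}{19}]\cup[\frac8{11},1]$ & $[\frac1{r-1},\frac7{7r-8}]\cup[\frac2{2r-3},1]$\\
undecided & $(\frac25,\frac12)\cup(\frac7{13},\frac23)\cup(\frac{13}{19},\frac8{11})$ & $(\frac2{2r-1},\frac1{r-1})\cup(\frac7{7r-8},\frac2{2r-3})$\\
\hline
\end{tabular}
\end{center}

Constructions for ordinary co-degree do not transfer directly to this problem. A subgraph of a blow-up can give co-degree zero to many sets and thereby have a much larger positive co-degree than the construction itself. We isolate an inequality, which we call \emph{tameness}, that bounds this gain in terms of the number of sets given co-degree zero. If a tame $r$-graph is placed in the larger class of a one-way bipartite $r$-graph, then the gain is cancelled exactly. Tameness is also preserved by several operations, and these produce tame $r$-graphs of every co-degree density once $r\ge4$.

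Several ingredients come from earlier work. Forcing classes to be large around a cycle is an idea of Mubayi and Zhao~\cite{MZ}. Our real parameter comes from the ordinary co-degree construction of Gao, Pikhurko, Rong and Sun~\cite{GPRS}, which we thin out to make it tame. One-way bipartite $3$-graphs appear in~\cite{HLP} and suspensions in~\cite{BHLP}. Joins are used to move intervals of Tur\'an densities in~\cite{LP}. Letting the first vertex of an edge carry a random structure is in the spirit of~\cite{CN,LM}, and a lifting operation for ordinary co-degree densities is given in~\cite{GPRS}.

Section~\ref{sec3} constructs tame $3$-graphs and proves Theorem~\ref{main3}. Section~\ref{secgen} treats higher uniformities and proves Theorem~\ref{main}. There we also show that the densities of finite families are dense in all of our intervals.

\section{Constructions for 3-graphs}\label{sec3}

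We start with terminology for arbitrary $r\ge3$. A \emph{face} of an $r$-graph $G$ is a subset of an edge. An \emph{extension} of a face $T$ is a vertex $u\notin T$ such that $T\cup\{u\}$ is a face; it is then an extension of every subset of $T$ as well. For a face $S$ of size $r-1$, the set of extensions is the \emph{neighborhood} $N(S)$, and $S$ \emph{misses} all other vertices. The \emph{link} of a vertex $u$ is the $(r-1)$-graph with edges $e\setminus\{u\}$, where $e$ is an edge containing $u$.

For non-empty $G$, let $\sigma(G)$ be the smallest number of extensions of a face of size $r-2$, and put
\[
t(G):=v(G)-\delta^+(G),\qquad \nu(G):=v(G)-\sigma(G).
\]

\begin{lemma}\label{basic}
Let $G$ be a non-empty $r$-graph and let $U\subseteq V(G)$.
\begin{enumerate}
\item[(i)] If $|U|>\nu(G)$, then every face of size at most $r-2$ has an extension in $U$.
\item[(ii)] If $|U|>t(G)$, then the induced $r$-graph $G[U]$ is non-empty, every face of $G$ inside $U$ is a face of $G[U]$, and $t(G[U])\le t(G)$ and $\nu(G[U])\le\nu(G)$.
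\end{enumerate}
In particular, a set containing no edge has at most $t(G)$ vertices.
\end{lemma}

\begin{proof}
For (i), enlarge the face to one of size $r-2$. For (ii), every face of size $r-1$ has an extension in $U$, and hence so does every smaller face. A face inside $U$, including the empty face, can therefore be extended one vertex at a time to an edge inside $U$. It has the same extensions in $U$ whether we regard it as a face of $G$ or of $G[U]$, which gives both inequalities.
\end{proof}

We write $G\to H$ if some map $V(G)\to V(H)$ takes every edge of $G$ onto an edge of $H$. Let $\lambda^+(H)$ be the supremum of $\delta^+(G)/v(G)$ over all $G\to H$. Let $\Lambda_r$ be the set of $\alpha$ for which there are $n$-vertex $r$-graphs $H_n$, for all large $n$, with
\[
\lambda^+(H_n)\le\alpha\qquad\text{and}\qquad\delta^+(H_n)\ge(\alpha-o(1))n.
\]

\begin{lemma}\label{realize}
$\Lambda_r\subseteq\A_r$.
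\end{lemma}

\begin{proof}
Let $\F$ consist of all $r$-graphs that map to none of the $H_n$. Each $H_n$ is $\F$-free, so $\gamma^+(\F)\ge\alpha$. An $\F$-free $r$-graph $G$ is not itself in $\F$, so it maps to some $H_n$ and satisfies $\delta^+(G)\le\alpha v(G)$.
\end{proof}

\begin{defn}
Let $0\le\eta\le1$. An $r$-graph $H$ is \emph{$\eta$-tame} if every non-empty $G\to H$ satisfies
\begin{equation}\label{tame1}
(1-\eta)\,\sigma(G)\le t(G).
\end{equation}
Let $\T_r$ be the set of $\eta$ for which there are $\eta$-tame $n$-vertex $r$-graphs $H_n$, for all large $n$, with $\delta_{r-1}(H_n)\ge(\eta-o(1))n$. We call the $H_n$ \emph{witnesses} for $\eta$.
\end{defn}

Note that $\T_r$ is defined by ordinary co-degree. Edgeless and complete $r$-graphs show that $0,1\in\T_r$. For $\eta=1/x$, inequality~\eqref{tame1} is equivalent to
\begin{equation}\label{tame2}
v(G)\ge x\,\delta^+(G)-(x-1)\,\nu(G),
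\end{equation}
which holds automatically when $\nu(G)\ge\delta^+(G)$. We say that $H$ is \emph{$x$-rigid} if every non-empty $G\to H$ with $\nu(G)<\delta^+(G)$ satisfies $v(G)\ge x\,\delta^+(G)$. Thus an $x$-rigid $r$-graph is $(1/x)$-tame. Also, if $\lambda^+(H)\le\eta$ then $H$ is $\eta$-tame, because $\sigma(G)\le v(G)$.

We use the following conventions. An edge has \emph{type} $ABC$ if its vertices lie in the classes $A$, $B$, $C$, respectively; a class may be repeated. When proving an inequality for all $G\to H$, we may assume that $G$ is non-empty and has no isolated vertices. We then use the same letter for a class of $H$ and for its preimage in $G$. Class sizes in constructions are multiples of a large parameter $n$. We ignore rounding, since no upper bound depends on these sizes. Co-degree estimates in random constructions hold with probability $1-o(1)$ by Hoeffding's inequality~\cite{Hoef}, which also covers sampling without replacement, and a union bound. We fix an outcome in which they hold.

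\subsection{Cycles of classes}

\begin{const}\label{concyc}
Let $m\ge3$, and take classes $V_1,\dots,V_m$ of size $n$, with indices modulo $m$. Include all triples of types $V_iV_iV_{i+1}$, and all triples of types $V_1V_iV_j$ with $2\le i<j\le m$.

In the \emph{modified} construction, $V_2$ has size $3n/2$, and each $u\in V_2$ is given an independent random $3$-coloring of $V_1$. A triple consisting of $u$ and two vertices of $V_1$ is kept only if these two vertices get different colors from $u$.
\end{const}

\begin{lemma}\label{cyc}
Let $m\ge3$ be an integer and let $x\in\{m,m+\frac12\}$. Then $1/x\in\T_3$, with witnesses of edge density at least $3(m^2-2m+2)/x^3-o(1)$. For $x=m$ the witnesses are $m$-rigid.
\end{lemma}

\begin{proof}
Let $H$ be Construction~\ref{concyc} if $x=m$, and the modified construction otherwise. It has $xn$ vertices, and every pair has co-degree at least $n-o(n)$. The number of edges is at least $(m/2+\binom{m-1}{2}-o(1))n^3$, which gives the stated density.

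Let $G\to H$ with $\nu:=\nu(G)<d:=\delta^+(G)$. Suppose that no class contains a face of size $2$. By Lemma~\ref{basic}(i), every class has at most $\nu<d$ vertices. Every edge has a type $V_1V_iV_j$, and its pair in $V_i\cup V_j$ has its neighborhood inside $V_1$. This is a contradiction.

So some $V_i$ contains a face of size $2$. Its neighborhood lies in $V_{i+1}$, so $|V_{i+1}|\ge d>\nu$, and $V_{i+1}$ also contains a face of size $2$. Going around the cycle, every class has at least $d$ vertices. This proves $m$-rigidity.

In the modified construction, $V_1$ contains at least $|V_1|(|V_1|-\nu)/2$ faces of size $2$, each with at least $d$ neighbors in $V_2$. The link of a vertex of $V_2$ is $3$-colorable on $V_1$, so it has at most $|V_1|^2/3$ edges there. Hence
\[
|V_2|\ge\tfrac32\,d\,\big(1-\nu/|V_1|\big)\ge\tfrac32(d-\nu).
\]
Thus $v(G)\ge(m+\frac12)d-\frac32\nu$, which implies~\eqref{tame2}.
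\end{proof}

\subsection{Labelled cycles}

For $p\in[0,1)$ and $\theta\in[0,1]$, let $I_\theta(p)$ be the set of $p'\in[0,1)$ with $0<(p'-p)\bmod1<\theta$. The next lemma is due to Gao, Pikhurko, Rong and Sun~\cite[Lemma 2.5]{GPRS}. We include their short argument for completeness.

\begin{lemma}[\cite{GPRS}]\label{key}
Let $d\ge1$, and let $V_0,V_1,V_2$ be sets with $|V_i|=d+e_i$ and $e_i\ge0$, whose elements have labels in $[0,1)$, not necessarily distinct. Let $a_i(p)$ and $b_i(p)$ count the elements of $V_i$ with label strictly above and strictly below $p$. Suppose that
\[
b_j(p)+a_k(p)\ge d
\]
whenever $\{i,j,k\}=\{0,1,2\}$ and $p$ is a label in $V_i$. Then for every $\theta\in[0,1]$ there are $i,j$ with $\{i,j\}=\{1,2\}$ and a label $p$ in $V_i$ such that at most $\theta d+e_0+e_1+e_2$ elements of $V_j$ have their label in $I_\theta(p)$.
\end{lemma}

\begin{proof}
Choose $i\in\{1,2\}$ and a label $p$ in $V_i$ to minimize $dp+a_i(p)-e_i$. By symmetry, assume $i=1$. Suppose that $h>\theta d+e_0+e_1+e_2$ elements of $V_2$ have labels in the arc $I_\theta(p)$, and let $p'$ be the last of these labels along the arc. Then $h=a_2(p)-a_2(p')$ if $p'>p$, and $h=a_2(p)+d+e_2-a_2(p')$ if $p'<p$. In both cases minimality gives $h<\theta d+e_1+a_2(p)-a_1(p)$, so $a_2(p)>a_1(p)+e_0+e_2$. By the hypothesis at $p$,
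\[
a_0(p)\ge d-b_2(p)\ge a_2(p)-e_2>a_1(p)+e_0 .
\]
Therefore $b_j(p)\le d+e_j-a_j(p)<d-a_1(p)$ for $j=0,2$. Since $a_2(p)>0$, there is a least label $p''\ge p$ in $V_0\cup V_2$. It satisfies $b_j(p'')+a_1(p'')<d$ for both $j=0$ and $j=2$, contrary to the hypothesis at $p''$.
\end{proof}

Rules (a)--(c) below are taken from~\cite[Construction 2.3]{GPRS}, up to the order of the classes. That construction also contains a dense family of triples meeting three classes, which we replace by the sparse rule (d).

\begin{const}\label{conlab}
Let $x\ge7$ be real, and put $m=\lfloor x\rfloor$ and $\theta=m+1-x$. Take $m$ \emph{basic} classes of size $n$, in the cyclic order
\[
X,\ Y,\ Z,\ A,\ B,\ W_1,\dots,W_{m-7},\ C,\ D,
\]
and one more class $R$ of size $(1-\theta)n$. In each of $X,Y,Z$, give the vertices $u$ the labels $\ell(u)=0,\frac1n,\dots,\frac{n-1}n$. Include the following triples.
\begin{enumerate}
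\item[(a)] All triples with two vertices in a basic class and one in the next basic class, and all triples of type $RRB$.
\item[(b)] For $(u,u')$ in $X\times Y$, $Y\times Z$ or $Z\times X$, the pair $uu'$ with any vertex of $B$ if $\ell(u')<\ell(u)$, and with any vertex of $C$ if $\ell(u)<\ell(u')$.
\item[(c)] For $(u,u')\in X\times Y$, the pair $uu'$ with any vertex of $A$ if $\ell(u')\in I_\theta(\ell(u))$, and with any vertex of $D$ if $\ell(u)\in I_\theta(\ell(u'))$. Also all triples of types $XAR$ and $YDR$.
\item[(d)] With $\mathcal W=\{B,C,W_1,\dots,W_{m-7}\}$, all triples of types
\[
Y\underline{ZA},\quad X\underline{ZD},\quad Y\underline{ZR},\quad Z\underline{XW_i},\quad Z\underline{YW_i},\quad A\underline{UR},\quad A\underline{UD},\quad A\underline{UU'},
\]
where $1\le i\le m-7$ and $U,U'$ are distinct members of $\mathcal W$.
\end{enumerate}
\end{const}

Each underlined pair of classes occurs in no other type in (b)--(d). We call the eight pairs of classes $XB$, $YB$, $ZB$, $XC$, $YC$, $ZC$, $XA$, $YD$ \emph{special}. No type in (a) or (d) contains a special pair.

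\begin{lemma}\label{lab}
Construction~\ref{conlab} is $x$-rigid and has minimum co-degree at least $n-O(1)$. Hence $[0,1/7]\subseteq\T_3$.
\end{lemma}

\begin{proof}
We first check the co-degrees. Pairs inside a class, and pairs of types $XY$ and $YZ$, have at least $n-1$ neighbors by (a). Pairs of types $XR$, $AR$, $YR$, $DR$ have a whole basic class of neighbors by (c). Every other non-special pair of classes forms a type in (d) together with a basic class.

For $u\in X$ and a vertex of $B$, the neighborhood consists of the vertices of $Y$ with label below $\ell(u)$ and the vertices of $Z$ with label above $\ell(u)$. It has size $n-1$. With $C$ in place of $B$, the roles of $Y$ and $Z$ are exchanged, and the cases $u\in Y$ and $u\in Z$ follow by cyclic symmetry. For $u\in X$ and a vertex of $A$, the neighborhood consists of $R$ and the vertices of $Y$ with label in $I_\theta(\ell(u))$. It has size $n-O(1)$. Pairs of type $YD$ are analogous.

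Now let $G$ map to the construction, with $\nu:=\nu(G)<d:=\delta^+(G)$. Each vertex of $G$ in $X\cup Y\cup Z$ inherits the label of its image. Suppose that no class contains a face of size $2$. Then $G$ has no edge from (a). By Lemma~\ref{basic}(i) every class has fewer than $d$ vertices, so no face of size $2$ has its neighborhood inside one class. The underlined pairs show that $G$ has no edge from (d). After these are excluded, pairs of types $XR$, $YR$, $YA$, $XD$ can have neighbors only in $A$, $D$, $X$, $Y$, respectively. So $G$ has no edge from (c). Finally, a pair as in (b) has neighbors only in $B$ or only in $C$, according to its labels. So $G$ has no edge at all, a contradiction.

Thus some class contains a face of size $2$. As in Lemma~\ref{cyc}, rule (a) forces every basic class to have at least $d$ vertices. By Lemma~\ref{basic}(i), each vertex of $X\cup Y\cup Z$ then has an extension in each of $A,B,C,D$. The extensions in $B$ and $C$ show that $(V_0,V_1,V_2)=(Z,X,Y)$ satisfies the hypothesis of Lemma~\ref{key}. Put $E=|X|+|Y|+|Z|-3d$. That lemma gives a face of type $XA$ or $YD$ with at most $|R|+\theta d+E$ neighbors. Hence $|R|+E\ge(1-\theta)d$, and
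\[
v(G)\ge md+E+|R|\ge(m+1-\theta)d=xd. \qedhere
\]
\end{proof}

\subsection{Three classes and joins}

\begin{const}\label{conthree}
Let $k\ge4$, and take three classes of size $n$. Give each vertex $v$ an independent random $k$-coloring of the other two classes. A triple $uu'v$ is an edge if $u,u'$ lie in one class, $v$ lies in another, and $v$ gives $u$ and $u'$ different colors.
\end{const}

\begin{lemma}\label{three}
Let $H$ be Construction~\ref{conthree} and let $\eta_k=\frac{2k-2}{3k}$. Then $\delta_2(H)\ge(\eta_k-o(1))v(H)$ and $\lambda^+(H)\le\eta_k$. In particular, $\eta_k\in\T_3$.
\end{lemma}

\begin{proof}
Every pair has co-degree $(2-2/k+o(1))n$. Let $G\to H$ and $d=\delta^+(G)$. Since $\eta_k\ge1/2$, we may assume that $d>v(G)/2$. By Lemma~\ref{basic}, each class has at most $t(G)<v(G)/2$ vertices, so all three are non-empty. Let $V_1,V_2$ be the two smallest classes and $V_3$ the third.

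Some face meets both $V_1$ and $V_2$. Otherwise, take $u\in V_1$, so that all edges containing $u$ lie in $V_1\cup V_3$. Choose a face $uu'$, with $u'\in V_1$ if possible. Its neighborhood lies in $V_3$, which is too small.

Consider the faces $uv$ with $u\in V_1$ and $v\in V_2$. Their neighborhoods lie in $V_1\cup V_2$. For fixed $v$, the link of $v$ is $k$-colorable on the set of such $u$. So $|N(uv)\cap V_1|$ is at most $(1-1/k)|V_1|$ on average over these $u$, and hence on average over all the faces $uv$. The same holds with $V_1$ and $V_2$ exchanged. Therefore $d\le(1-1/k)(|V_1|+|V_2|)\le\eta_kv(G)$.
\end{proof}

For $\eta<1$ put $w(\eta)=1/(1-\eta)$. Tameness says that $\sigma(G)\le w(\eta)t(G)$, while the stronger bound $\delta^+(G)\le\eta v(G)$ says that $v(G)\le w(\eta)t(G)$.

\begin{lemma}\label{join}
Let $\xi_1,\xi_2<1$ with $\xi_1\in\T_r$. Suppose that $\xi_2$ also has witnesses, and that these satisfy $\lambda^+\le\xi_2$. If $w(\eta)=w(\xi_1)+w(\xi_2)$, then $\eta\in\T_r$.
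\end{lemma}

\begin{proof}
Write $w_i=w(\xi_i)$. Place a witness for $\xi_i$ on a class $U_i$ of size $w_in$, and add all $r$-sets that meet both classes. Every $(r-1)$-set misses at most $n+o(n)$ vertices, as required.

Let $G$ map to this $r$-graph, and let $t=t(G)$. Either $|U_2|\le t$, or Lemma~\ref{basic}(ii) applies and gives $|U_2|\le w_2t(G[U_2])$. In both cases $|U_2|\le w_2t$. If $|U_1|\le t$, then $\sigma(G)\le v(G)\le(1+w_2)t$. Otherwise Lemma~\ref{basic}(ii) and tameness give
\[
\sigma(G)\le\sigma(G[U_1])+|U_2|\le(w_1+w_2)t.\qedhere
\]
\end{proof}

Edgeless $r$-graphs allow us to take $\xi_2=0$. So we may always add $1$ to $w(\eta)$.

\begin{cor}\label{T3}
$[0,\frac17]\cup[\frac12,\frac7{13}]\cup[\frac23,1]\subseteq\T_3$.
\end{cor}

\begin{proof}
Lemma~\ref{lab} gives all $w(\eta)\in[1,7/6]$, and adding $1$ gives $[2,13/6]$. For $k\ge4$, the numbers $w(\eta_k)=3k/(k+2)$ start at $2$ and increase to $3$ in steps of at most $1/7$. So Lemmas~\ref{three} and~\ref{join} give all $w(\eta)\in[3,4]$. Adding $1$ repeatedly gives all $w(\eta)\ge3$.
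\end{proof}

\subsection{From tame graphs to achievable values}

Given an $r$-graph $H$, let $H^*$ be obtained by adding a class $Y$ of new vertices, together with all $r$-sets that have exactly one vertex in $Y$.

\begin{lemma}\label{apex}
If $H$ is $\eta$-tame, then $\lambda^+(H^*)\le1/(2-\eta)$. Consequently, if $\eta\in\T_r$, then $1/(2-\eta)\in\Lambda_r$.
\end{lemma}

\begin{proof}
Let $G\to H^*$, let $d=\delta^+(G)$, and let $U=V(G)\setminus Y$. Every face $T\subseteq U$ of size $r-2$ has at least $d$ extensions in $U$. Indeed, if $T$ has an extension $y\in Y$, then $N(T\cup\{y\})\subseteq U$. Otherwise all extensions of $T$ lie in $U$, and there are at least $d$ of them.

Such a face $T$ exists, so $|U|\ge d$. If $|U|\le t(G)$, then $d\le v(G)/2$. Otherwise Lemma~\ref{basic}(ii) gives $\sigma(G[U])\ge d$, and tameness gives $(1-\eta)d\le t(G[U])\le v(G)-d$. In both cases $d\le v(G)/(2-\eta)$.

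For the second statement, let $H$ be an $n$-vertex witness and take $|Y|=(1-\eta)n$. Then $\delta^+(H^*)\ge n-o(n)$.
\end{proof}

The next construction reaches values slightly below $3/4$.

\begin{const}\label{conframe}
Let $0\le\eta\le1/7$, let $w=w(\eta)$, and let $k\ge3$. Place a witness for $\eta\in\T_3$ on a class $U$ of size $wn$, and split $U$ into halves $U_1,U_2$. Add a class $Y_0$ of size $(1-1/k)n$ and classes $Y_1,Y_2$ of size $n$. Split each of $Y_1,Y_2$ into $k$ equal \emph{cells}. Add every triple that is not inside $U$, except for those inside one of $Y_0,Y_1,Y_2$, those with two vertices in one cell, and those of types $U_1Y_0Y_1$ and $U_2Y_0Y_2$.
\end{const}

\begin{lemma}\label{frame}
$[\frac8{11},\frac34]\subseteq\Lambda_3$.
\end{lemma}

\begin{proof}
Let $H$ be Construction~\ref{conframe} and put $W=w+3-1/k$, so that $v(H)=Wn$. We show that $1-1/W\in\Lambda_3$. This suffices, since $k=3$ and $k=6$ give all $W\in[11/3,4]$.

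Pairs inside a cell have co-degree zero. Every other pair misses at most $n+o(n)$ vertices. This is clear for pairs inside $U$ or inside some $Y_i$. Apart from its own vertices, and for $i\in\{1,2\}$:
\begin{itemize}
\item a pair of type $U_iY_0$ misses $Y_i$;
\item a pair of type $U_iY_i$ misses $Y_0$ and one cell;
\item a pair of type $Y_0Y_i$ misses $U_i$ and one cell, at most $(\frac7{12}+\frac13)n$ vertices in all;
\item any other pair misses at most two cells.
\end{itemize}

Let $G\to H$ and $t=t(G)$. We must show that $v(G)\le Wt$. Each $Y_i$ has at most $t$ vertices by Lemma~\ref{basic}, so we may assume that $U\ne\emptyset$. Choose $u\in U$ with the fewest extensions in $U$, say $u\in U_1$. It has at most $wt$ of them: this is trivial if $|U|\le t$, and otherwise it follows from Lemma~\ref{basic}(ii) and tameness. Let $Q$ be the set of vertices of $U$ that are not extensions of $u$. It remains to show that
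\begin{equation}\label{framebound}
|Q|+|Y_0|+|Y_1|+|Y_2|\le(3-1/k)t.
\end{equation}

Suppose that $u$ has an extension in $Y_1$. Choose one, $y$, from a cell containing as many of them as possible. The face $uy$ misses the cell of $y$ and every vertex that is not an extension of $u$. So it misses at least $|Y_1|/k$ vertices of $Y_1$, as well as $Q$ and $Y_0$. Thus $|Q|+|Y_0|+|Y_1|/k\le t$, and~\eqref{framebound} follows.

If $u$ has an extension in $Y_2$ but none in $Y_1$, the same choice in $Y_2$ gives $|Q|+|Y_1|+|Y_2|/k\le t$. If it has none in $Y_1\cup Y_2$, then $|Q|+|Y_1|+|Y_2|\le t$. Each of these also implies~\eqref{framebound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Corollary~\ref{T3} and Lemmas~\ref{apex} and~\ref{frame} give
\begin{equation}\label{L3}
[\tfrac12,\tfrac7{13}]\cup[\tfrac23,\tfrac{13}{19}]\cup[\tfrac8{11},1]\subseteq\Lambda_3 .
\end{equation}
Now apply Lemma~\ref{realize}.
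\end{proof}

\section{General results}\label{secgen}

We first show that $\T_r=[0,1]$ for all $r\ge4$. This requires two more operations, the first of which raises the uniformity.

\begin{lemma}\label{lift}
$\T_r\subseteq\T_{r+1}$ for $r\ge3$. Moreover, if $1/x$ has $x$-rigid witnesses in uniformity $r$, then it has $x$-rigid witnesses in uniformity $r+1$.
\end{lemma}

\begin{proof}
Let $H$ be a witness for $\eta\in\T_r$ on $[n]=\{1,\dots,n\}$. For each $v\in[n]$, choose an independent random permutation $\pi_v$ of $[n]$. Define an $(r+1)$-graph $L$ on $[n]$ as follows: a set $e$ with least element $v$ is an edge if $\pi_v(e\setminus\{v\})$ is an edge of $H$.

Fix an $r$-set $S$ with least element $v$. Given $\pi_v(S\setminus\{v\})$, the number of neighbors of $S$ above $v$ is hypergeometric, with mean at least $\eta(n-v)-o(n)$. The vertices below $v$ are neighbors independently, each with probability equal to the edge density of $H$, which is at least $\eta-o(1)$. Hence $\delta_r(L)\ge(\eta-o(1))n$ with probability $1-o(1)$.

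Let $G\to L$, and let $u$ be a vertex of $G$ whose image is least. Let $G_u$ be the link of $u$, on the vertex set $V(G)$. Then $G_u\to H$, and we have $\delta^+(G_u)\ge\delta^+(G)$ and $\nu(G_u)\le\nu(G)$. So both tameness and rigidity pass from $H$ to $L$.
\end{proof}

The second operation combines two tame $3$-graphs into a tame $4$-graph.

\begin{lemma}\label{sum}
Let $1\le x_1\le x_2$ with $1/x_1,1/x_2\in\T_3$, and suppose that $1/x_2$ has witnesses of edge density at least $\rho-o(1)$. If some integer $q\ge\max\{3,x_1+x_2\}$ satisfies
\begin{equation}\label{cond}
x_1\rho+x_2/q\ge1,
\end{equation}
then $1/(x_1+x_2)\in\T_4$.
\end{lemma}

\begin{proof}
Put $x=x_1+x_2$. Take classes $A$ and $B$ of sizes $x_1n$ and $x_2n$. Let $H_1$ and $H_2$ be witnesses of these orders for $1/x_1$ and $1/x_2$. We define a $4$-graph $H$ with three kinds of edges.
\begin{itemize}
\item Type $AAAB$: the link of each vertex of $B$ on $A$ is an independent random copy of $H_1$.
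\item Type $ABBB$: the link of each vertex of $A$ on $B$ is an independent random copy of $H_2$.
\item Type $BBBB$: on $B$ we place a $q$-rigid witness for $1/q\in\T_4$, which exists by Lemmas~\ref{cyc} and~\ref{lift}.
\end{itemize}
Up to $o(n)$, triples of types $AAB$ and $ABB$ have co-degree at least $n$. Triples in $A$ have co-degree at least $x_2n/x_1\ge n$, and triples in $B$ have co-degree at least $(x_1\rho+x_2/q)n\ge n$.

To prove tameness, let $G\to H$ with $\nu:=\nu(G)<d:=\delta^+(G)$, and put $a=|A|$ and $b=|B|$. We verify~\eqref{tame2}.

Suppose that $u\in A$ lies in an edge of type $ABBB$. Let $G_u$ be the link of $u$ restricted to the vertex set $B$, so that $G_u\to H_2$. A face of type $ABB$ lies only in edges of type $ABBB$. Hence $\delta^+(G_u)\ge d$. For the same reason, if $u'\in B$ is not isolated in $G_u$, then its extensions in $G_u$ are exactly the extensions in $B$ of the face $uu'$ of $G$. So $\nu(G_u)\le\nu$, and tameness of $H_2$ gives
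\begin{equation}\label{linkB}
b\ge x_2d-(x_2-1)\nu(G_u)\ge x_2d-(x_2-1)\nu .
\end{equation}
In the same way, if $G$ has an edge of type $AAAB$, then
\begin{equation}\label{linkA}
a\ge x_1d-(x_1-1)\nu .
\end{equation}

\emph{Case 1: $G$ has an edge of type $AAAB$.} Its triple in $A$ has its neighborhood in $B$, so $b\ge d>\nu$. By Lemma~\ref{basic}(i), a face of type $AB$ has an extension in $B$, so $G$ has an edge of type $ABBB$. Adding~\eqref{linkB} and~\eqref{linkA} gives~\eqref{tame2}.

\emph{Case 2: $G$ has no edge of type $AAAB$.} If $A\ne\emptyset$, take $u\in A$. It lies in an edge of type $ABBB$, and no face of type $AB$ has an extension in $A$. Therefore $\nu(G_u)\le\nu-a$. In particular $a\le\nu$, which also holds if $A=\emptyset$.

If $a\ge d-\nu$, then $A\neq\emptyset$, and the first inequality in~\eqref{linkB} gives
\[
a+b\ge x_2d-(x_2-1)\nu+x_2a\ge x_2d-(x_2-1)\nu+x_1(d-\nu)=xd-(x-1)\nu .
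\]
If $a<d-\nu$, then $b-t(G)=d-a>\nu$. By Lemma~\ref{basic}(ii), $G[B]$ is non-empty and $\delta^+(G[B])\ge d-a>\nu(G[B])$. Rigidity gives $b\ge q(d-a)\ge x(d-a)$, and so
\[
a+b\ge xd-(x-1)a\ge xd-(x-1)\nu.\qedhere
\]
\end{proof}

\begin{thm}\label{T4}
For every $r\ge4$ we have $\T_r=[0,1]$, and hence $[\frac12,1]\subseteq\Lambda_r$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lift} and~\ref{apex}, it is enough to show that $\T_4=[0,1]$. By Lemma~\ref{join} we may add $1$ to $w(\eta)$, so it is enough to treat $\eta\le1/2$. Lemmas~\ref{lab} and~\ref{lift} cover $\eta\le1/7$. It remains to obtain $\eta=1/x$ for $x\in[2,7]$, and for this we use Lemma~\ref{sum}.

Call $y$ \emph{available} if $1/y\in\T_3$. By Corollary~\ref{T3}, all numbers in $[1,\frac32]\cup[\frac{13}7,2]$ are available. By Lemma~\ref{three}, so are the numbers $3k/(2k-2)$ with $k\ge4$. These start at $2$ and decrease to $3/2$ in steps of at most $1/8$.

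Every $x\in[2,4]$ is a sum of two available numbers:
\begin{itemize}
\item for $x\in[2,3]$, use $x/2$ twice;
\item for $x\in[3,\frac72]$, use $2$ and $x-2$;
\item for $x\in[\frac72,4]$, use some $3k/(2k-2)$ and a number in $[\frac{13}7,2]$.
\end{itemize}
Name the two numbers so that $x_1\le x_2$, and take $q=4$ and $\rho=1/x_2$. Then~\eqref{cond} holds, since $1/x_2+x_2/4\ge1$.

Now let $x\in[m+1,m+2]$ with $m\in\{3,4,5\}$. Write $x=x_1+x_2$ with $x_1\in[1,\frac32]$ and $x_2\in\{m,m+\frac12\}$, and take $q=m+2$. By Lemma~\ref{cyc}, $x_2$ is available with $\rho=3(m^2-2m+2)/x_2^3$. By the AM--GM inequality,
\[
x_2^3\Big(1-\frac{x_2}{m+2}\Big)\le\frac{27(m+2)^3}{256}.
\]
For $m=3,4,5$ the right side is less than $14$, $23$, $37$, while $3(m^2-2m+2)$ equals $15$, $30$, $51$. Hence $\rho\ge1-x_2/q$, and~\eqref{cond} holds.
\end{proof}

To go below $1/2$ we use two constructions in which every link of a new vertex is a known graph. The first is the suspension.

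\begin{lemma}\label{susp}
If $1/x\in\Lambda_r$, then $1/(x+1)\in\Lambda_{r+1}$.
\end{lemma}

\begin{proof}
Take an $r$-graph $H$ on $xn$ vertices with $\lambda^+(H)\le1/x$ and $\delta^+(H)\ge n-o(n)$. Add a class $Y$ of size $n$, and take as edges the sets $e\cup\{y\}$, where $e$ is an edge of $H$ and $y\in Y$. The minimum positive co-degree is at least $n-o(n)$.

Let $G$ map to this $(r+1)$-graph, and let $d=\delta^+(G)$. An edge with its vertex in $Y$ removed has its neighborhood in $Y$, so $|Y|\ge d$. The link of a vertex of $Y$, on the vertex set $V(G)\setminus Y$, maps to $H$ and has minimum positive co-degree at least $d$. So $v(G)-|Y|\ge xd$.
\end{proof}

The second adds only $1/2$ to the reciprocal of the density in Lemma~\ref{apex}.

\begin{lemma}\label{triangle}
If $\eta\in\T_3$ and $\eta\le1/2$, then $1/(\frac52-\eta)\in\Lambda_4$.
\end{lemma}

\begin{proof}
Place a witness $H$ for $\eta$ on a class $U$ of size $n$. Add classes $Y_1,Y_2$ of size $n/2$ and a class $Y_3$ of size $(\frac12-\eta)n$. Take as edges all $4$-sets of types $UUY_iY_j$ with $i\ne j$, and all sets $e\cup\{y\}$, where $e$ is an edge of $H$ and $y\in Y_1\cup Y_2$.

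Faces of type $UY_iY_j$ have $n-1$ neighbors. Edges of $H$ and faces of type $UUY_3$ have neighborhood $Y_1\cup Y_2$. A face of type $UUY_1$ has at least $|Y_2|+|Y_3|+(\eta-o(1))n=n-o(n)$ neighbors, and likewise for $UUY_2$. So the minimum positive co-degree is at least $n-o(n)$.

Let $G$ map to this $4$-graph, and let $d=\delta^+(G)$. If $G$ has a face of type $UUY_3$ or $UUU$, then its neighborhood lies in $Y_1\cup Y_2$. Otherwise all edges have type $UUY_1Y_2$, and a face of type $UUY_1$ has its neighborhood in $Y_2$. In either case $|Y_1|+|Y_2|\ge d$, so by symmetry we may assume that $|Y_1|\ge d/2$.

The link of a vertex of $Y_1$, on the vertex set $V(G)\setminus Y_1$, maps to $H^*$, with $Y_2\cup Y_3$ as the added class. Its minimum positive co-degree is at least $d$. By Lemma~\ref{apex}, $v(G)-|Y_1|\ge(2-\eta)d$. Hence $v(G)\ge(\frac52-\eta)d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
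Let $\mathcal X_r=\{x:1/x\in\Lambda_r\}$. By~\eqref{L3}, $\mathcal X_3$ contains $[1,\frac{11}8]$ and $[\frac{13}7,2]$. Applying Lemma~\ref{susp} to the second interval $r-3$ times gives $[r-\frac87,r-1]\subseteq\mathcal X_r$.

The set $\mathcal X_4$ contains $[1,2]$ by Theorem~\ref{T4}. It contains $[2,\frac{19}8]$ by Lemma~\ref{susp}, and $[\frac{33}{14},\frac52]$ by Lemmas~\ref{lab} and~\ref{triangle}. Since $\frac{33}{14}<\frac{19}8$, it contains $[1,\frac52]$.

For $r\ge5$, suppose that $[1,r-\frac52]\subseteq\mathcal X_{r-1}$. Then $\mathcal X_r$ contains $[2,r-\frac32]$ by Lemma~\ref{susp}, and $[1,2]$ by Theorem~\ref{T4}. By induction, $[1,r-\frac32]\subseteq\mathcal X_r$ for all $r\ge4$. Taking reciprocals and applying Lemma~\ref{realize} completes the proof.
\end{proof}

There are only countably many finite families, so infinite families are needed in Theorems~\ref{main} and~\ref{main3}. The absence of jumps, however, is already visible for finite families.

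\begin{cor}
The positive co-degree densities of finite families of $r$-graphs are dense in each of the intervals in Theorems~\ref{main} and~\ref{main3}.
\end{cor}

\begin{proof}
Let $\alpha\in\Lambda_r$ with $0<\alpha<1$, and let $\varepsilon>0$. Let $\F_m$ be the family of all $m$-vertex $r$-graphs with $\delta^+>\alpha m$. The $r$-graphs showing that $\alpha\in\Lambda_r$ are $\F_m$-free, so $\gamma^+(\F_m)\ge\alpha$.

Let $G$ have $n$ vertices, where $n$ is large, and $\delta^+(G)\ge(\alpha+\varepsilon)n$. Every face of size less than $r$ has at least $\alpha n$ extensions, so $G$ has edge density at least $\alpha^r$. A random $m$-set of vertices therefore contains an edge with probability at least $\alpha^r$. By Hoeffding's inequality and a union bound, the probability that it contains a face of $G$ of size $r-1$ with at most $\alpha m$ neighbors in the set is at most $m^{r-1}e^{-\Omega(\varepsilon^2m)}$. So if $m$ is large in terms of $r$, $\alpha$ and $\varepsilon$, then some $m$-set induces a member of $\F_m$. Hence $\gamma^+(\F_m)\le\alpha+\varepsilon$.
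\end{proof}

It is natural to ask whether $[1/(r-1),1]\subseteq\A_r$ for every $r\ge3$. We have not been able to prove this. By Lemmas~\ref{join}, \ref{apex} and~\ref{susp}, it would follow from $[1/7,1/2]\subseteq\T_3$, that is, from Theorem~\ref{T4} for $r=3$. We also do not know whether $2/(2r-1)$ is a jump, or whether there are any non-jumps below $1/(r-1)$.

\end{document}
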